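\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\Dhat{{\hat\Delta}}
\newcommand\CC{{\mathcal C}}
\newcommand\E{{\mathcal E}}
\newcommand\U{{\mathcal U}}
\newcommand\g{{\mathfrak g}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\C{{\mathbb C}}
\newcommand\T{{\mathbb T}}
\newcommand\Z{{\mathbb Z}}

\begin{document}

\title[Invariant cocycles and singular vectors]{Invariant cocycles and singular vectors in tensor products of $U_q\g$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Neshveyev and Tuset that, for $q\in\C^*$ not a nontrivial root of unity, invariant $2$-cocycles in a completion of $U_q\g$ are classified by $H^2(P/Q;\T)$. The proof is an induction on the weights of singular vectors, and it needs only complete reducibility and the basic properties of highest weight modules. For $q=1$ it applies to every compact connected group, with no separability assumption.
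\end{abstract}

\maketitle

\bigskip

A monoidal autoequivalence of a semisimple tensor category involves two kinds of data, a permutation of the simple objects and a tensor structure. For the representation category of the $q$-deformation $G_q$ of a simply connected semisimple compact Lie group $G$, the possible permutations are known from the work of McMullen~\cite{McM}. The tensor structures on the identity functor are the invariant $2$-cocycles on the dual $\hat G_q$. Neshveyev and Tuset~\cite{NT} proved that up to coboundaries they all come from the quotient $P/Q$ of the weight lattice by the root lattice. The purpose of this note is to give a short self-contained proof of their theorem.

The proof in~\cite{NT} has two stages. The first studies, and normalizes, the scalars by which a cocycle acts on the components of $V_\mu\otimes V_\nu$ with highest weights $\mu+\nu$ and $\mu+\nu-\alpha_i$. The second and harder stage shows that a normalized cocycle is trivial. There the cocycle is made to act on a comonoid, built from inverse limits of modules and going back to Kazhdan and Lusztig~\cite{KL}. It is then shown to respect the braiding, and the classification of such cocycles from~\cite{NTsym} is applied. At the end of \cite[Section~2]{NTsym} a direct argument is given for $SU(2)$, and the existence of one in higher rank is left open. For $q=1$ there are other approaches, through ergodic actions~\cite{NTgr} and through cotriangular Hopf algebras~\cite{EG}. For results at roots of unity see~\cite{DEN}.

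We keep the outline of the first stage and replace the second by an induction. If a singular vector is tensored with a highest weight vector and suitably projected, the result is a singular vector lying one simple root closer to the top weight. This operation commutes with the cocycle up to a scalar, and it loses no information (Lemma~\ref{lkey}). No inverse limits, dual modules or braidings are needed. The same lemma gives the relation on which the first stage rests, so the computation with $q$-numbers used for it in~\cite{NT,NTsym} is avoided as well.

\bigskip

Our notation is essentially that of~\cite{NT}. Let $\g$ be the complexified Lie algebra of $G$, and assume that $q\in\C^*$ is either $1$ or not a root of unity. Let $\alpha_1,\dots,\alpha_r$ be the simple roots, $Q_+\subset Q$ the monoid they generate, and $P_+\subset P$ the monoid of dominant weights. We write $\lambda(i)$ for the value of $\lambda\in P$ on the $i$th simple coroot. Put $q_i=q^{(\alpha_i,\alpha_i)/2}$, where the short roots of each simple factor have square length~$2$.\footnote{This normalization plays no role in the proof of Theorem~\ref{tmain}. The proof therefore also covers the more general invariant forms allowed in~\cite{NT}, under the assumption made there that $q=1$ or no $q_i$ is a root of unity.} The Hopf algebra $U_q\g$ has generators $E_i$, $F_i$, $K_i^{\pm1}$, with $K_i$ group-like and
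$$
\Dhat_q(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Dhat_q(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i.
$$
Let $\CC_q(\g)$ be the tensor category of finite dimensional modules that are sums of weight spaces, where $K_i$ acts by $q_i^{\lambda(i)}$ on vectors of weight $\lambda\in P$. For $q=1$ we take $U\g$ with the usual weight spaces and read $K_i$ as $1$. No other change is needed in that case.

A weight vector is called \emph{singular} if every $E_i$ kills it. We use the following standard facts, see \cite[Chapters~5 and~6]{Jan}. The category $\CC_q(\g)$ is semisimple, with simple objects $V_\mu$, $\mu\in P_+$. The singular vectors of $V_\mu$ are the multiples of one vector $\xi_\mu$ of weight $\mu$. The module $V_\mu$ is spanned by the vectors $F_{i_1}\cdots F_{i_n}\xi_\mu$, and $F_i\xi_\mu\ne0$ if and only if $\mu(i)\ge1$. In any module of $\CC_q(\g)$ a nonzero singular vector of weight $\lambda$ generates a copy of $V_\lambda$.

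\smallskip

Put $\U(G_q)=\prod_\mu\End(V_\mu)$ and $\U(G_q\times G_q)=\prod_{\mu,\nu}\End(V_\mu\otimes V_\nu)$. An \emph{invariant $2$-cocycle} on $\hat G_q$ is an invertible element $\E\in\U(G_q\times G_q)$ that commutes with the image of $\Dhat_q$ and satisfies $(\E\otimes1)(\Dhat_q\otimes\iota)(\E)=(1\otimes\E)(\iota\otimes\Dhat_q)(\E)$. Equivalently, it is a family of module automorphisms $\E_{U,V}$ of $U\otimes V$, natural in $U,V\in\CC_q(\g)$, such that
\begin{equation}\label{ecoc}
(\E_{U,V}\otimes\iota)\,\E_{U\otimes V,W}=(\iota\otimes\E_{V,W})\,\E_{U,V\otimes W}.
\end{equation}
The invertible central elements of $\U(G_q)$ are the functions $a\colon P_+\to\C^*$. The coboundary $\partial a=(a\otimes a)\Dhat_q(a)^{-1}$ acts on every copy of $V_\lambda$ in $V_\mu\otimes V_\nu$ as the scalar $a(\mu)a(\nu)a(\lambda)^{-1}$. The group of invariant $2$-cocycles modulo these coboundaries is denoted by $H^2_{G_q}(\hat G_q;\C^*)$.

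For a $2$-cocycle $c$ on $P/Q$, let $\E_c$ act on $V_\mu\otimes V_\nu$ as the scalar $c(\mu,\nu)$. All weights of $V_\mu\otimes V_\nu$ lie in $\mu+\nu+Q$, so $\E_c$ is an invariant $2$-cocycle, and it is a coboundary if $c$ is one.

\begin{theorem}[Neshveyev--Tuset]\label{tmain}
The map $[c]\mapsto[\E_c]$ is an isomorphism
$$
H^2(P/Q;\T)\to H^2_{G_q}(\hat G_q;\C^*).
$$
In particular, the latter group has order two if $\g\cong\mathfrak{so}_{4n}(\C)$, and it is trivial for all other simple~$\g$.
\end{theorem}

Recall that for an abelian group $A$, and for $M=\T$ or $\C^*$, sending a cocycle $c$ to its commutator $c(x,y)c(y,x)^{-1}$ defines an isomorphism
\begin{equation}\label{ealt}
H^2(A;M)\cong\Hom(\Lambda^2A,M)
\end{equation}
onto the group of alternating bicharacters, see \cite[Section~V.6]{Br}. So the second assertion of the theorem follows from the first, as $P/Q\cong(\Z/2\Z)^2$ for $\mathfrak{so}_{4n}(\C)$ and $P/Q$ is cyclic for all other simple Lie algebras.

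\smallskip

Fix an invariant $2$-cocycle $\E$. For $\beta\in Q$ let $S_\beta(\mu,\nu)$ be the space of singular vectors of weight $\mu+\nu-\beta$ in $V_\mu\otimes V_\nu$. It is preserved by $\E$, and it is zero unless $\beta\in Q_+$. Following~\cite{NTsym,NT}, we first look at $\beta=0$ and $\beta=\alpha_i$.

On the line $S_0(\mu,\nu)=\C\,\xi_\mu\otimes\xi_\nu$ the cocycle acts as a scalar $c_\E(\mu,\nu)\in\C^*$. By naturality,
\begin{equation}\label{etop}
\E_{U,V}(s\otimes t)=c_\E(\mu,\nu)\,s\otimes t
\end{equation}
for all singular vectors $s\in U$ and $t\in V$ of weights $\mu$ and $\nu$. Evaluating \eqref{ecoc} on $\xi_\eta\otimes\xi_\mu\otimes\xi_\nu$ we see that $c_\E$ is a $2$-cocycle on the monoid $P_+$.

Next let $\mu(i),\nu(i)\ge1$. The space of vectors of weight $\mu+\nu-\alpha_i$ in $V_\mu\otimes V_\nu$ has the basis $F_i\xi_\mu\otimes\xi_\nu$, $\xi_\mu\otimes F_i\xi_\nu$. The summand $V_{\mu+\nu}$ meets it in the line through $F_i(\xi_\mu\otimes\xi_\nu)$, and this line contains neither basis vector. Any other simple summand in which this weight occurs has it as its highest weight. Hence $V_{\mu+\nu-\alpha_i}$ occurs exactly once, and $\E$ acts on it as a scalar $c_i(\mu,\nu)\in\C^*$. Moreover, a nonzero morphism $p_i\colon V_\mu\otimes V_\nu\to V_{\mu+\nu-\alpha_i}$ satisfies
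\begin{equation}\label{ep}
p_i\E=c_i(\mu,\nu)\,p_i\qquad\text{and}\qquad p_i(\xi_\mu\otimes F_i\xi_\nu)\ne0.
\end{equation}

We now come to the main construction. For $\eta,\mu,\nu\in P_+$ with $\eta(i),\mu(i)\ge1$, use the morphism $p_i\colon V_\eta\otimes V_\mu\to V_{\eta+\mu-\alpha_i}$ to define
$$
D_i^\eta\colon S_\beta(\mu,\nu)\to S_{\beta-\alpha_i}(\eta+\mu-\alpha_i,\nu),\qquad D_i^\eta s=(p_i\otimes\iota)(\xi_\eta\otimes s).
$$
This makes sense because $\xi_\eta\otimes s$ is singular and $p_i\otimes\iota$ is a morphism.

\begin{lemma}\label{lkey}
Let $s\in S_\beta(\mu,\nu)$ be nonzero.

\smallskip\noindent
{\rm(i)} If $\eta(i),\mu(i)\ge1$, then $c_\E(\eta,\mu+\nu-\beta)\,D_i^\eta\E s=c_i(\eta,\mu)\,\E D_i^\eta s$.

\smallskip\noindent
{\rm(ii)} If $\beta\ne0$, then there is an index $i$ such that $\mu(i)\ge1$ and $D_i^\eta s\ne0$ for all $\eta\in P_+$ with $\eta(i)\ge1$.
\end{lemma}

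\begin{proof}
(i) Apply both sides of \eqref{ecoc} to $\xi_\eta\otimes s\in V_\eta\otimes V_\mu\otimes V_\nu$, and then apply $p_i\otimes\iota$. By \eqref{etop} the right hand side gives $c_\E(\eta,\mu+\nu-\beta)D_i^\eta\E s$. By \eqref{ep} and naturality the left hand side gives
$$
c_i(\eta,\mu)\,(p_i\otimes\iota)\,\E_{V_\eta\otimes V_\mu,V_\nu}(\xi_\eta\otimes s)=c_i(\eta,\mu)\,\E D_i^\eta s.
$$

(ii) Consider the nonzero subspace $L=\{(\iota\otimes f)(s)\mid f\in V_\nu^*\}$ of $V_\mu$. It is spanned by weight vectors, since $s$ is a weight vector. It is stable under every $E_j$, since $(E_j\otimes1)s=-(K_j\otimes E_j)s$. If $L$ were $\C\xi_\mu$, we would have $s=\xi_\mu\otimes v$ with $v$ singular, and so $\beta=0$. Thus $L$ has weights other than $\mu$. Choose a maximal one among them, and a nonzero vector $w\in L$ of that weight.

As $w$ is not singular, $E_iw\ne0$ for some $i$, and by maximality $E_iw$ has weight $\mu$. So $w$ has weight $\mu-\alpha_i$ and is a multiple of $F_i\xi_\mu$. Therefore $\mu(i)\ge1$ and $(\iota\otimes f)(s)=F_i\xi_\mu$ for some $f\in V_\nu^*$. Then, by \eqref{ep},
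$$
(\iota\otimes f)(D_i^\eta s)=p_i(\xi_\eta\otimes F_i\xi_\mu)\ne0.\qedhere
$$
\end{proof}

Recovering a singular vector from its top components in one tensor factor, as in (ii), is a classical device, see~\cite{PRV}. The maps $D_i^\eta$ are relatives of the morphisms that lift the generators of $U_q\g$ to the Kazhdan--Lusztig comonoid in \cite[Section~3]{NTsym}.

\smallskip

Suppose that $\eta(i),\mu(i),\nu(i)\ge1$, and let $s$ span $S_{\alpha_i}(\mu,\nu)$. The index in (ii) must be $i$, because $\alpha_i-\alpha_j\notin Q_+$ for $j\ne i$. So $D_i^\eta s$ is a nonzero vector of $S_0(\eta+\mu-\alpha_i,\nu)$, and (i) becomes
\begin{equation}\label{erel}
c_\E(\eta,\mu+\nu-\alpha_i)\,c_i(\mu,\nu)=c_i(\eta,\mu)\,c_\E(\eta+\mu-\alpha_i,\nu).
\end{equation}
This is the relation found in the proof of \cite[Lemma~2]{NT}. The two consequences we draw from it, that $c_i$ is constant when $c_\E=1$ and that the commutator of $c_\E$ is trivial on $Q$, are obtained as in \cite{NTsym} and~\cite{NT}, respectively.

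\begin{proposition}\label{prigid}
If $c_\E=1$, then $\E=\partial\chi$ for some homomorphism $\chi\colon P\to\C^*$.
\end{proposition}

\begin{proof}
Relation \eqref{erel} now reads $c_i(\eta,\mu)=c_i(\mu,\nu)$. Using it twice we get $c_i(\eta,\mu)=c_i(\mu,\eta')=c_i(\eta',\mu')$, so $c_i$ is a constant. The simple roots form a basis of $Q$ and the group $\C^*$ is divisible, so there is a homomorphism $\chi\colon P\to\C^*$ with $\chi(\alpha_i)=c_i$ for all $i$. The coboundary $\partial\chi$ acts on $S_\beta(\mu,\nu)$ as $\chi(\beta)$. Since singular vectors generate $V_\mu\otimes V_\nu$, it suffices to show that $\E$ does the same.

We use induction on the height of $\beta\in Q_+$, for all $\mu$ and $\nu$ at once. The case $\beta=0$ is the hypothesis. Let $\beta\ne0$ and $0\ne s\in S_\beta(\mu,\nu)$. For every $i$ with $\mu(i)\ge1$, Lemma~\ref{lkey}(i) with $\eta=\mu$ and the inductive assumption give
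$$
D_i^\mu\E s=\chi(\alpha_i)\,\E D_i^\mu s=\chi(\alpha_i)\chi(\beta-\alpha_i)\,D_i^\mu s=\chi(\beta)\,D_i^\mu s.
$$
(If $\beta-\alpha_i\notin Q_+$, all the terms are zero.) So the vector $\E s-\chi(\beta)s\in S_\beta(\mu,\nu)$ is killed by all these maps $D_i^\mu$. By Lemma~\ref{lkey}(ii) it is zero.
\end{proof}

It remains to deal with the scalar cocycle $c_\E$. The following lemma is well known; we prove it for completeness.

\begin{lemma}\label{lscalar}
Let $c$ be a $\C^*$-valued $2$-cocycle on $P_+$. Then $b(\mu,\nu)=c(\mu,\nu)c(\nu,\mu)^{-1}$ extends uniquely to an alternating bicharacter $P\times P\to\C^*$. If $b=1$, then $c(\mu,\nu)=a(\mu)a(\nu)a(\mu+\nu)^{-1}$ for some function $a\colon P_+\to\C^*$.
\end{lemma}

\begin{proof}
The algebra with basis $u_\mu$, $\mu\in P_+$, and product $u_\mu u_\nu=c(\mu,\nu)u_{\mu+\nu}$ is associative with unit $c(0,0)^{-1}u_0$, and $u_\mu u_\nu=b(\mu,\nu)u_\nu u_\mu$. Moving $u_\eta$ past $u_\mu u_\nu$ gives $b(\eta,\mu+\nu)=b(\eta,\mu)b(\eta,\nu)$. As $b(\nu,\mu)=b(\mu,\nu)^{-1}$, $b(\mu,\mu)=1$ and $P=P_+-P_+$, the first claim follows.

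If $b=1$, the nonzero multiples of the $u_\mu$ form a commutative cancellative monoid, which embeds into an abelian group. By divisibility of $\C^*$, the identity map on the scalars extends to a homomorphism $h$ from this group to $\C^*$. Put $a(\mu)=h(u_\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmain}]
Let $b_\E$ be the bicharacter on $P$ defined by $c_\E$. For $\eta=\mu=\nu$ relation \eqref{erel} says that $b_\E(\mu,2\mu-\alpha_i)=1$. Hence $b_\E(\mu,\alpha_i)=1$ for all $\mu\in P_+$ with $\mu(i)\ge1$. These weights generate $P$, so $b_\E$ descends to $P/Q$. As this group is finite, $b_\E$ takes values in $\T$. The map $\E\mapsto b_\E$ is multiplicative and is trivial on coboundaries, so we have homomorphisms
$$
H^2(P/Q;\T)\xrightarrow{\ [c]\mapsto[\E_c]\ }H^2_{G_q}(\hat G_q;\C^*)\xrightarrow{\ [\E]\mapsto b_\E\ }\Hom(\Lambda^2(P/Q),\T).
$$
Their composition is the isomorphism \eqref{ealt}, so it is enough to check that the second one is injective. If $b_\E=1$, then by Lemma~\ref{lscalar} we have $c_\E=c_{\partial a}$ for some $a$. Proposition~\ref{prigid}, applied to $\E(\partial a)^{-1}$, then gives $\E=\partial(\chi a)$.
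\end{proof}

If $q>0$ and $\E$ is unitary, all the scalars above have modulus one, and $a$ and $\chi$ can be chosen with values in $\T$. So the same proof classifies unitary invariant cocycles.

\smallskip

For the reader's convenience we recall how the main application in~\cite{NT} follows. Let $\Psi_\g$ denote the based root datum of $\g$.

\begin{corollary}[Neshveyev--Tuset]
Up to monoidal natural isomorphism, the $\C$-linear monoidal autoequivalences of $\CC_q(\g)$ form the group $H^2(P/Q;\T)\rtimes\Aut(\Psi_\g)$.
\end{corollary}

\begin{proof}
The fusion ring of $\CC_q(\g)$ is that of $G$. By~\cite{McM}, every automorphism of this ring that permutes the simple objects is induced by a unique element of $\Aut(\Psi_\g)$. The group of autoequivalences therefore maps to $\Aut(\Psi_\g)$, and the action of $\Aut(\Psi_\g)$ on the Hopf algebra $U_q\g$ splits this map. By semisimplicity the kernel consists of the isomorphism classes of tensor structures on the identity functor. So it is $H^2_{G_q}(\hat G_q;\C^*)$, and Theorem~\ref{tmain} applies.
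\end{proof}

Finally, let $q=1$ and let $G$ be an arbitrary compact connected group. Define $H^2_G(\hat G;\C^*)$ as above, using the finite dimensional representations of $G$. The next result is proved in~\cite{NT} for separable $G$, by a limit argument over Lie quotients, and its unitary analogue is proved in~\cite{NTgr}. Our argument applies to $G$ directly and does not need separability.

\begin{theorem}
For every compact connected group $G$, the map $[c]\mapsto[\E_c]$ is an isomorphism $H^2(\widehat{Z(G)};\C^*)\to H^2_G(\hat G;\C^*)$.
\end{theorem}

\begin{proof}
By the structure theorem for compact connected groups \cite[Chapter~9]{HM}, we have $G=(A\times\prod_jG_j)/N$, where $A$ is compact, connected and abelian, the $G_j$ are simply connected simple compact Lie groups, and $N$ is a totally disconnected closed central subgroup. Let $P_j$ and $Q_j$ be the weight and root lattices of $G_j$. Let $P\subset\hat A\oplus\bigoplus_jP_j$ be the group of weights trivial on $N$, let $Q=\bigoplus_jQ_j\subset P$, and let $P_+\subset P$ consist of the weights that are dominant for each $G_j$. Then $P/Q=\widehat{Z(G)}$. The irreducible representations $V_\mu$ of $G$ are indexed by $\mu\in P_+$, and each is a tensor product of a character of $A$ and irreducible representations of finitely many $G_j$. So the facts about highest weight modules listed above still hold, with $i$ running over the simple roots of all the $G_j$.

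The sum of the positive roots of $G_j$ lies in $P_+$ and is positive on every simple coroot of $G_j$. It follows that $P=P_+-P_+$ and that, for each $i$, the weights $\mu\in P_+$ with $\mu(i)\ge1$ generate $P$. Apart from this, the proof of Theorem~\ref{tmain} used only that the simple roots form a basis of $Q$ and that $P/Q$ is finite. Finiteness served only to replace $\C^*$ by $\T$. Hence the proof goes through word for word with $\C^*$ in place of $\T$.
\end{proof}

\bigskip

\end{document}
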